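\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quiet sigma delta quantization of every order, and finite-time convergence for a class of piecewise affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A sigma delta scheme is quiet if its output switches off once its input does. Ward obtained quiet second-order schemes from a planar piecewise affine map with a globally attracting fixed point, and left open both higher orders and the speed of convergence. We construct quiet tri-level schemes of every order $m$. The associated piecewise affine maps of $\R^m$ send every point to the origin in finitely many steps. At oversampling ratio $\lambda$, the output stops within $O(\lambda^m)$ samples, and we show that this is optimal for $m\geq 2$. A second construction, based on an invertible shift register, gives quiet schemes with exponential accuracy and with a settling time that is optimal up to logarithmic factors.
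\end{abstract}

\section{Introduction}

An analog-to-digital converter replaces a real-valued signal by a stream of symbols from a small alphabet. If the alphabet is $\{-1,0,1\}$ and the symbol $0$ draws no power, one would like a silent signal to produce only zeros. This paper asks how accurate such a converter can be, and how soon it can fall silent.

\paragraph{Sampling.} Fix $\lambda_0>1$ and a real Schwartz function $g$ whose Fourier transform $\widehat g(\omega)=\int g(t)e^{-2\pi i\omega t}\,dt$ equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-\lambda_0/2,\lambda_0/2]$. For $\lambda\geq\lambda_0$, a bounded function $f$ with spectrum in $[-1/2,1/2]$ is recovered from its samples $f_n=f(n/\lambda)$ as $f(t)=\frac1\lambda\sum_{n\in\Z} f_n\, g(t-n/\lambda)$.

\paragraph{Quantization.} Fix $0<\alpha<1$. A \emph{tri-level scheme} reads an input $(f_n)_{n\geq0}$ with $|f_n|\leq\alpha$ and causally produces symbols $q_n\in\{-1,0,1\}$. Its error is
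\begin{equation}\label{error}
E(t)=\frac1\lambda\sum_{n\geq0}(f_n-q_n)\,g\Big(t-\frac n\lambda\Big).
\end{equation}
For samples of a bandlimited function, this is the reconstruction error, apart from the contribution of the samples with $n<0$, which vanishes as $t\to\infty$. An input that switches off is not bandlimited, so we allow all sequences bounded by $\alpha$. A scheme has \emph{accuracy} $\eps$ at rate $\lambda$ if, started from the zero state, it gives $\|E\|_\infty\leq\eps$ for every such input. A family of schemes with accuracy $O(\lambda^{-m})$ is of \emph{order} $m$.

\subsection{Sigma delta quantization}

Sigma delta ($\Sigma\Delta$) schemes make $E$ small by writing $f-q$ as a high-order difference of a bounded sequence. Let $(\Delta y)_n=y_n-y_{n-1}$. The following estimate is standard \cite{DD}.

\begin{proposition}\label{parts}
For each $k\geq0$ there is a constant $C_k=C_k(g)$ such that, for all bounded sequences $y$ and all $t$,
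\[
\Big|\frac1\lambda\sum_{n\in\Z}(\Delta^ky)_n\,g\Big(t-\frac n\lambda\Big)\Big|\leq C_k\lambda^{-k}\|y\|_\infty .
\]
\end{proposition}

\begin{proof}
For $k=0$, comparison with an integral gives $C_0=\|g\|_1+\|g'\|_1$. For $k\geq1$, sum by parts. A $k$th difference of $g$ is at most $\lambda^{1-k}$ times the integral of $|g^{(k)}|$ over an interval of length $k/\lambda$, and these intervals cover the line $k$ times. So $C_k=k\|g^{(k)}\|_1$ will do.
\end{proof}

Let $A$ be the $m\times m$ matrix with $(A\x)^{(j)}=x^{(1)}+\dots+x^{(j)}$, and let $\one=(1,\dots,1)$. The standard $m$th order recursion is
\begin{equation}\label{standard}
\x_{n+1}=A\x_n+(f_n-q_n)\one .
\end{equation}
Daubechies and DeVore \cite{DD} found rules for choosing $q_n$ which keep $\x_n$ bounded, for every $m$. G\"unt\"urk \cite{G} reached accuracy $O(e^{-r\lambda})$ by using long feedback filters and letting the order grow with $\lambda$. Deift, G\"unt\"urk and Krahmer \cite{DGK} improved the constant $r$. Faster than exponential decay is impossible; see \cite{KW}.

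\subsection{Quiet $\Sigma\Delta$ quantization}

The results just cited say nothing about the output stopping. In \eqref{standard} it generally cannot stop: when $f_n=0$, the fractional part of $x^{(1)}_n$ never changes.

\begin{remark}
Following Ward \cite{W}, we call a scheme \emph{quiet} if its state and output tend to zero whenever the input is eventually zero. We say that it has \emph{settling time} $T$ if, started from the zero state, it has $q_n=0$ for $n\geq n_0+T$ whenever $f_n=0$ for $n\geq n_0$.
\end{remark}

\paragraph{Earlier work.} Y{\i}lmaz \cite{Y} made the first-order scheme quiet by adding a leak. The closest result to ours is Ward's theorem for $m=2$ \cite[Theorem 2.1]{W}. Write $\x=(u,v)$. Her scheme multiplies $\x$ by $\rho<1$ if $u\geq0$, and then applies \eqref{standard}, with $q$ the element of $\{-1,0,1\}$ nearest to $\gamma u+v$. She proves that, for $\gamma\geq1$ and zero input, every orbit tends to the origin. She poses the extension to higher orders, the rate of convergence, and the response to small nonzero inputs as open problems.

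Bandklayder and Ward \cite{BW} later studied the stability of related second-order schemes. Graf, Krahmer and Krause-Solberg \cite{GKK} cancel one terminal state variable of a scheme on the circle by a small constant shift of the input, and leave the corresponding problem for orders above two open. The recent report \cite{Wang} obtains high-order estimates for finite records by assuming suitable terminal states, or by storing them. We know of no earlier scheme of order greater than two that has been proved quiet.

\paragraph{Two limitations of asymmetric leakage.} First, the origin is attracting but not stable for Ward's map. From $(-\delta,0)$, with $\delta>0$ small, the state drifts for about $1/(2\delta)$ steps and then jumps to $u=1-\delta$. So the time of the last nonzero output is unbounded on every neighborhood of the origin.

Second, a one-sided leak creates a bias, because
\[
f_n-q_n=u_{n+1}-u_n+(1-\rho)\max(u_n,0).
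\]
Suppose $f_n\equiv1/2$ and the state is bounded by $B$. Then $|u_n|+|u_{n+1}|\geq1/2$, while the recursion for $v$ shows that long averages of $u_n$ are at most $(1-\rho)B+o(1)$ in size. Long averages of $f_n-q_n$, and hence of $E$, are therefore at least $(1-\rho)\big(\frac18-\frac12(1-\rho)B\big)-o(1)$. For $\rho$ near $1$, second-order accuracy thus requires $1-\rho=O(\lambda^{-2})$. The condition $1-\rho\leq\lambda^{-1}$ given in the arXiv version of \cite{W} is not enough. This does not affect her convergence theorem.

\section{The main results}

We keep Ward's idea of adding weak damping to \eqref{standard}, but we damp toward the lattice $\Z^m$ instead of toward the origin. Since $q_n$ is an integer, the motion modulo $\Z^m$ does not depend on the quantization rule. The damping can then remove the fractional part of the state, and the rule need only remove the integer part.

Let $[t]$ be the integer nearest to $t$, with ties rounded up. For vectors, $[\x]$ is taken coordinatewise and $|\x|$ is the maximum norm. Given $B$ and $\eps$, let $D_\eps:\R^m\to\R^m$ apply to each coordinate the function
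\[
t\mapsto\begin{cases} t-\sign(t-[t])\min\big(|t-[t]|,\eps\big), & |t|\leq B+1,\\ t, & |t|>B+1.\end{cases}
\]
Our first scheme is
\begin{equation}\label{scheme}
q_n=Q(\x_n),\qquad \x_{n+1}=D_\eps\big(A\x_n+(f_n-q_n)\one\big).
\end{equation}

\begin{theorem}\label{main}
Fix $m\geq1$ and $0<\alpha<1$. There exist a rule $Q:\R^m\to\{-1,0,1\}$, constant on each cell of a finite polyhedral partition, a constant $B$, and a function $\nu(R)$, such that the following hold for all $0<\eps\leq\alpha(1-\alpha)/2$ and all inputs with $|f_n|\leq\alpha$.
\begin{enumerate}
\item[(a)] If $|\x_0|\leq R$, then $|\x_n|\leq B$ for $n\geq\nu(R)$. If $\x_0={\bf 0}$, this bound holds for all $n$.
\item[(b)] If $|\x_0|\leq R$ and $|f_n|\leq\eps/2$ for all $n$, then
\[
\x_n={\bf 0}\quad\text{and}\quad q_n=0\qquad\text{for all } n\geq\nu(R)+m\lceil1/\eps\rceil .
\]
\item[(c)] If $\x_0={\bf 0}$, then $\|E\|_\infty\leq C(\lambda^{-m}+\eps)$, where $C=C(m,\alpha,g)$.
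\end{enumerate}
The zero-input map $M\x=D_\eps(A\x-Q(\x)\one)$ is piecewise affine and sends the cube $|\x|\leq\eps/m$ to the origin. Thus the origin is a stable fixed point of $M$ which every orbit reaches in finite time.
\end{theorem}

For large $\lambda$ take $\eps=\lambda^{-m}$, and apply (b) from the moment the input stops. This gives a quiet scheme of order $m$ with settling time $m\lambda^m+O(1)$. The scheme also falls silent in the presence of arbitrary noise of amplitude at most $\eps/2$.

Our second theorem goes beyond every fixed order.

\begin{theorem}\label{expo}
Fix $0<\alpha<1$. There exist $r>0$ and $C$, depending only on $\alpha$ and $g$, such that for each $0<\eps\leq1/e$ there is a tri-level scheme, whose state consists of a finite register and a finite buffer of recent inputs, with the following properties.
\begin{enumerate}
\item[(a)] It has accuracy $C\eps$ at every rate $\lambda\geq\lambda_0$ with $e^{-r\lambda}\leq\eps$.
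\item[(b)] Whatever the initial contents of the register, if $|f_n|\leq\eps/C$ for $n\geq n_0$, then the register and the output are zero from time $n_0+C\eps^{-1}\log^5(1/\eps)$ on.
\end{enumerate}
In particular, there are quiet tri-level schemes with accuracy $O(e^{-r\lambda})$.
\end{theorem}

These settling times are long, but no design can avoid that.

\begin{theorem}\label{lower}
If a tri-level scheme has accuracy $\eps$ at rate $\lambda$ and settling time $T$, then
\[
\eps\,\big(T+2\lambda^{3/2}+\alpha^{-1}\big)\geq\tfrac12-C\lambda^{-1/2},\qquad C=C(g).
\]
Hence $T\geq(\frac12-o(1))/\eps$ as $\lambda\to\infty$, provided that $\eps=o(\lambda^{-3/2})$.
\end{theorem}

So the best settling time of an $m$th order scheme has exact order $\lambda^m$ for every $m\geq2$. For $e^{-r\lambda}\leq\eps\leq\lambda^{-2}$ and large $\lambda$, Theorem \ref{expo} is optimal up to a factor $O(\log^5(1/\eps))$.

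\section{Proof of Theorem \ref{main}}

The proof has three parts.
\begin{enumerate}
\item In Section 3.1 we give a rule which traps every orbit in a fixed cube.
\item In Section 3.2 we alter it near finitely many lattice points, so that lattice orbits end at the origin.
\item In Section 3.3 we show that the damping brings every orbit onto the lattice.
\end{enumerate}
Throughout, put ${\bf w}_n=A\x_n+(f_n-q_n)\one$ and $\boldsymbol\eta_n={\bf w}_n-\x_{n+1}$. Then $|\boldsymbol\eta_n|\leq\eps\leq1/8$, whatever the value of $B$. With $w^{(0)}_n=f_n-q_n$, we have
\begin{equation}\label{w}
w_n^{(j)}=x_n^{(j)}+w_n^{(j-1)},\qquad 1\leq j\leq m .
\end{equation}

\subsection{A global trapping set}

\begin{proposition}\label{trap}
Let $0\leq\beta<1$. There exist a rule $F:\R^m\to\{-1,1\}$, constant on each cell of a finite polyhedral partition, a constant $B_*$, and functions $T_*,U_*$ with the following property. Suppose $|\x_0|\leq R$ and
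\begin{equation}\label{perturbed}
x^{(1)}_{n+1}=x^{(1)}_n+d^{(1)}_n-F(\x_n),\qquad x^{(j)}_{n+1}=x^{(j)}_n+x^{(j-1)}_{n+1}+d_n^{(j)}\quad(2\leq j\leq m),
\end{equation}
where $|d_n^{(1)}|\leq\beta$ and $|d_n^{(j)}|\leq1$. Then $|\x_n|\leq U_*(R)$ for all $n$, and $|\x_n|\leq B_*$ for $n\geq T_*(R)$.
\end{proposition}

The rule $F$ is a nested sign rule of the kind introduced in \cite{DD}; compare also Teel's nested saturations \cite{T}. We need arbitrary initial states and perturbations in every coordinate, so we give a proof in Section \ref{deferred}.

Take $\beta=(1+\alpha)/2$. By \eqref{w}, any step of \eqref{scheme} with $q_n=F(\x_n)$ has the form \eqref{perturbed}, with $d^{(1)}_n=f_n-\eta_n^{(1)}$ and $d_n^{(j)}=\eta_n^{(j-1)}-\eta_n^{(j)}$. These satisfy the required bounds.

\subsection{Steering the lattice to the origin}

Lattice reachability with finitely many control values is a familiar theme in control theory \cite{BMP}. The case we need has a short proof, which uses products of Prouhet--Thue--Morse type.

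\begin{lemma}\label{lattice}
Every ${\bf k}\in\Z^m$ can be brought to ${\bf 0}$ by finitely many steps $\x\mapsto A\x-q\one$ with $q\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
We have $A^{-1}=I-S$, where $S$ is the nilpotent shift ${\bf e}_j\mapsto{\bf e}_{j+1}$, and $A^{-1}\one={\bf e}_1$. So $q_0,\dots,q_{n-1}$ bring ${\bf k}$ to ${\bf 0}$ exactly when ${\bf k}=\sum_i q_i(I-S)^i{\bf e}_1$, that is, when
\[
\sum_i q_iz^i\equiv\sum_{j=1}^m k^{(j)}(1-z)^{j-1}\pmod{(1-z)^m}.
\]
Call a polynomial \emph{ternary} if its coefficients lie in $\{-1,0,1\}$. We show by induction on $m$ that every $P\in\Z[z]$ is congruent modulo $(1-z)^m$ to a ternary polynomial. The case $m=0$ is trivial.

Assume the claim for $m$, and work modulo $(1-z)^{m+1}$. Let $\Gamma$ be the set of integers $c$ for which $c(1-z)^m$ has a ternary representative. Since $z(1-z)^m\equiv(1-z)^m$, such a representative may be multiplied by any power of $z$. Two representatives can therefore be given disjoint supports and added or subtracted, so $\Gamma$ is a group. For $b=2$ and $b=3$, the polynomial
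\[
\prod_{j=0}^{m-1}\big(1-z^{b^j}\big)\equiv b^{m(m-1)/2}(1-z)^m
\]
is ternary. Thus $\Gamma$ contains two coprime integers, and $\Gamma=\Z$.

Given $P$, the induction hypothesis provides a ternary $P_1$ with $P-P_1\equiv c(1-z)^m$ for some $c\in\Z$. Add to $P_1$ a ternary representative of $c(1-z)^m$ shifted past the degree of $P_1$.
\end{proof}

For ${\bf k}\neq{\bf 0}$, let $\pi({\bf k})$ be the first symbol of a shortest sequence bringing ${\bf k}$ to ${\bf 0}$, and put $\pi({\bf 0})=0$. Every orbit of ${\bf k}\mapsto A{\bf k}-\pi({\bf k})\one$ ends at ${\bf 0}$. Let $\mathcal L$ be the union of the orbits which start at lattice points with $|{\bf k}|\leq B_*$. This is a finite invariant set containing ${\bf 0}$. Define
\[
Q(\x)=\begin{cases}\pi([\x]),&[\x]\in\mathcal L,\\ F(\x),&\text{otherwise},\end{cases}
\qquad B=\max\big(B_*,U_*(R_1)\big),
\]
where $R_1=m\big(1+\max_{{\bf k}\in\mathcal L}|{\bf k}|\big)+3$. Neither $Q$ nor $B$ depends on $\eps$.

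\begin{proof}[Proof of (a)]
Fix $n\geq1$. Suppose that $[\x_{n'}]\in\mathcal L$ for some $n'<n$, and take the largest such $n'$. Then $|\x_{n'+1}|\leq R_1$, and the steps from time $n'+1$ to time $n$ use $F$. Hence $|\x_n|\leq U_*(R_1)\leq B$. This case always applies if $\x_0={\bf 0}$.

If there is no such $n'$, all steps up to time $n$ use $F$, and $|\x_n|\leq B_*$ provided that $n\geq T_*(R)$. So (a) holds whenever $\nu(R)\geq T_*(R)$.
\end{proof}

\subsection{Convergence to the origin, and accuracy}

\begin{proof}[Proof of (b)]
For $n\geq T_*(R)$ we have $|{\bf w}_n|\leq|\x_{n+1}|+\eps\leq B+1$. The damping then acts on every coordinate, so that
\[
\dist(x^{(j)}_{n+1},\Z)=\max\big(\dist(w_n^{(j)},\Z)-\eps,\,0\big).
\]
Suppose that the first $j-1$ coordinates are integers from some such time on; for $j=1$ this is no assumption. Then $w_n^{(j)}\equiv x_n^{(j)}+f_n \pmod 1$, and
\[
\dist(x^{(j)}_{n+1},\Z)\leq\max\big(\dist(x_n^{(j)},\Z)-\eps/2,\,0\big).
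\]
After $\lceil1/\eps\rceil$ further steps the $j$th coordinate is an integer, and it remains one. By induction on $j$, we get $\x_n\in\Z^m$ for all $n\geq T_*(R)+m\lceil1/\eps\rceil$.

From then on $D_\eps$ removes the term $f_n\one$ exactly, and $\x_{n+1}=A\x_n-Q(\x_n)\one$. The orbit meets $\mathcal L$ within $T_*(B)$ steps. Otherwise all these steps would use $F$, and would lead to a lattice point with $|{\bf k}|\leq B_*$, which does belong to $\mathcal L$. Once in $\mathcal L$, the orbit follows $\pi$ and reaches ${\bf 0}$ within $|\mathcal L|$ steps. It stays there, with output $0$. We may take $\nu(R)=T_*(R)+T_*(B)+|\mathcal L|$.
\end{proof}

\begin{proof}[Proof of (c)]
Set ${\bf w}_n=\boldsymbol\eta_n={\bf 0}$ for $n<0$. Substituting $\x_n={\bf w}_{n-1}-\boldsymbol\eta_{n-1}$ in \eqref{w} gives $w_n^{(j-1)}=(\Delta w^{(j)})_n+\eta^{(j)}_{n-1}$. Iterating,
\[
f_n-q_n=(\Delta^mw^{(m)})_n+\sum_{j=1}^m(\Delta^{j-1}\eta^{(j)})_{n-1}.
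\]
By (a) and Proposition \ref{parts}, $\|E\|_\infty\leq C_m(B+1)\lambda^{-m}+\eps\sum_{k<m}C_k$.
\end{proof}

Finally, $Q$ and $D_\eps$ have finitely many affine pieces, hence so does $M$. If $|\x|\leq\eps/m$, then $Q(\x)=0$ and $|A\x|\leq\eps$, so $M\x={\bf 0}$. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{expo}}

The constant $B$ above grows too quickly with $m$ to give exponential accuracy. We turn instead to long feedback filters, as in \cite{G,DGK}. The new point is to make the feedback loop \emph{invertible}. A counting argument then shows that very small corrections suffice to empty it. We use the parameters
\[
K=\Big\lceil\frac5{1-\alpha}\Big\rceil,\qquad m=\lceil\log(1/\eps)\rceil,\qquad N=8Km^2,\qquad p=\max\big(2K,\lceil1/\eps\rceil\big).
\]

\subsection{Steering an invertible shift register}

Modifying a feedback function so as to join the cycles of a shift register is a classical technique \cite{F}. We need a quantitative statement in which the feedback changes by at most one unit. Its proof uses the canonical path method \cite{JS}.

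\begin{lemma}\label{register}
Let $\Z_p=\Z/p\Z$, and let $\Phi:\Z_p^{N-1}\to\Z_p$ be any function with $\Phi({\bf 0})=0$. Every word in $\Z_p^N$ can be brought to the zero word by at most $4N^2p\log_2p+1$ moves
\[
(a,w)\mapsto\big(w,\;a+\Phi(w)+c\big),\qquad a\in\Z_p,\quad w\in\Z_p^{N-1},\quad c\in\{0,1\}.
\]
\end{lemma}

\begin{proof}
Let $X_t$ be the set of words which can reach zero in at most $t$ moves. Since zero can move to itself, $X_{t+1}$ consists of the words with a move into $X_t$. Put $\delta=|X_{t+1}|-|X_t|$.

For $w\in\Z_p^{N-1}$ let $Y_w=\{b:(w,b)\in X_t\}$, and call $w$ \emph{mixed} if $Y_w$ is neither empty nor all of $\Z_p$. The set $\{a:(a,w)\in X_{t+1}\}$ is a translate of $Y_w\cup(Y_w-1)$. It has at least $|Y_w|$ elements, and strictly more if $w$ is mixed. Summing over $w$ shows that at most $\delta$ words are mixed.

Call a word $(a,w,b)$ of length $N+1$ an \emph{entrance} if $(a,w)\notin X_t$ and $(w,b)\in X_t$. At most $\delta p^2$ entrances have $w$ mixed. For any other entrance $Y_w=\Z_p$, so $(a,w)\in X_{t+1}\setminus X_t$; there are at most $\delta p$ of these. Hence there are at most $2\delta p^2$ entrances.

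Concatenate a word outside $X_t$ with a word in $X_t$, and slide a window of length $N$ along the result. This exhibits an entrance in one of $N$ positions. The entrance and its position leave $N-1$ letters undetermined, so
\[
|X_t|\,(p^N-|X_t|)\leq N\cdot 2\delta p^2\cdot p^{N-1}.
\]
With $\mu_t=|X_t|/p^N$ and $\theta=1/(2Np)$, this says that $\mu_{t+1}\geq\mu_t+\theta\mu_t(1-\mu_t)$. As long as $\mu_{t+1}<1$, it follows that
\[
\frac{\mu_{t+1}}{1-\mu_{t+1}}\geq\frac{\mu_t}{1-\mu_t}\Big(1+\frac{\theta}{1-\theta\mu_t}\Big)\geq2^\theta\,\frac{\mu_t}{1-\mu_t}.
\]
The ratio $\mu_t/(1-\mu_t)$ starts above $p^{-N}$, and is below $p^N$ while $\mu_t<1$. So $\mu_t<1$ implies $t\leq 2N\theta^{-1}\log_2p=4N^2p\log_2p$.
\end{proof}

\subsection{The feedback filters}

Divide time into blocks $I_k=\{kK,\dots,kK+K-1\}$. For $y=(y_0,\dots,y_{K-1})\in\R^K$, let $\overline y$ be the mean of its entries, and let $y^{[k]}$ be the sequence equal to $y$ on $I_k$ and to zero elsewhere. Let $\chi_k$ be the indicator of $I_k$. A finitely supported sequence $h$ has \emph{$m$ vanishing moments} if $\sum_jh_jP(j)=0$ for all polynomials $P$ of degree less than $m$.

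\begin{lemma}\label{filters}
There are linear functionals $a_k,b_k$ on $\R^K$, $1\leq k\leq N-1$, such that for every $y$ the sequences
\[
h^a(y)=y^{[0]}-\sum_{k=1}^{N-1}a_k(y)\chi_k,\qquad h^b(y)=y^{[N]}-\sum_{k=1}^{N-1}b_k(y)\chi_k
\]
have $m$ vanishing moments. Moreover, for any vectors ${\bf y}_1,\dots,{\bf y}_{N-1}\in\R^K$ with $|{\bf y}_k|\leq Y$,
\begin{equation}\label{small}
\begin{split}
|a_1({\bf y}_1)-\overline{{\bf y}_1}|+\sum_{k\neq1}|a_k({\bf y}_k)|&\leq Y/K,\\
|b_{N-1}({\bf y}_{N-1})-\overline{{\bf y}_{N-1}}|+\sum_{k\neq N-1}|b_k({\bf y}_k)|&\leq Y/K .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\deg P<m$. Write $\|P\|$ for the maximum of $|P|$ on $J=[0,(N+1)K]$, and $P_k$ for the mean of $P$ over $I_k$. Markov's inequality gives $\|P'\|\leq2m^2\|P\|/|J|$. So the values of $P$ at two points of $J$ within distance $2K$ differ by at most $\kappa\|P\|$, where $\kappa=4m^2/(N+1)\leq1/(2K)$.

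Every point of $J$ is within $2K$ of all points of some $I_k$ with $1\leq k\leq N-1$. Hence $(1-\kappa)\|P\|\leq\max_{1\leq k\leq N-1}|P_k|$. For $0\leq i<K$ we deduce
\[
|P(i)-P_1|\leq\kappa\|P\|\leq\frac1K\max_{1\leq k\leq N-1}|P_k| .
\]
By the Hahn--Banach theorem there are numbers $c_{i,k}$, independent of $P$, with
\[
P(i)=P_1+\sum_{k=1}^{N-1}c_{i,k}P_k,\qquad \sum_{k=1}^{N-1}|c_{i,k}|\leq\frac1K .
\]
The functionals $a_k(y)=\frac1K\sum_iy_i(\delta_{k,1}+c_{i,k})$ have the stated properties. The $b_k$ are obtained in the same way from $P(NK+i)-P_{N-1}$.
\end{proof}

\subsection{The scheme}

For $\tau\in\R$ define $\psi(\tau)\in\R^K$ by
\[
\psi_i(\tau)=\tau-\lfloor\tau+i/K\rfloor,\qquad0\leq i<K .
\]
This function has period $1$, vanishes at $0$, and satisfies $|\psi(\tau)|\leq1$. Hermite's identity $\sum_i\lfloor\tau+i/K\rfloor=\lfloor K\tau\rfloor$ gives
\begin{equation}\label{mean}
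0\leq\overline{\psi(\tau)}<1/K .
\end{equation}

At the start of block $n$, the register holds $\tau_{n-N},\dots,\tau_{n-1}\in\frac1p\Z/\Z$, which we identify with a word in $\Z_p^N$. Let ${\bf f}_n,{\bf q}_n\in\R^K$ be the input and output on $I_n$, with ${\bf f}_n={\bf 0}$ for $n<0$. Write $[t]_p=[pt]/p$. The scheme computes
\begin{align*}
\sigma_n&=\sum_{k=1}^{N-1}a_k({\bf f}_{n-k}), & \phi_n&=\sum_{k=1}^{N-1}(a_k-b_k)\big(\psi(\tau_{n-k})\big),\\
s_n&=[\sigma_n]_p+[\phi_n]_p+c_n/p, & \tau_n&=\tau_{n-N}+s_n \pmod 1,
\end{align*}
and emits
\begin{equation}\label{output}
q_{nK+i}=\lfloor\tau_{n-N}+s_n+i/K\rfloor-\lfloor\tau_{n-N}+i/K\rfloor,\qquad0\leq i<K .
\end{equation}
This rotating placement of pulses is borrowed from data weighted averaging in circuit design \cite{BF}.

It remains to specify $c_n\in\{0,1\}$. Observe that $\phi_n$ does not involve $\tau_{n-N}$, and is zero when the register is zero. So if $[\sigma_n]_p=0$, the register makes a move of the kind in Lemma \ref{register}, with $\Phi=[p\phi_n]$. We always take $c_n$ to be the first choice on a shortest path from the current word to zero in that lemma, with $c_n=0$ at the zero word. Thus $c_n$ is a function of the register alone.

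\paragraph{The output is tri-level.} Put $\eta_n=s_n-\sigma_n-\phi_n$, so that $|\eta_n|\leq2/p\leq1/K$. By \eqref{small}, $|\sigma_n|\leq\alpha+1/K$. By \eqref{small} and \eqref{mean},
\[
|\phi_n|\leq\big|\overline{\psi(\tau_{n-1})}-\overline{\psi(\tau_{n-N+1})}\big|+2/K\leq3/K .
\]
Hence $|s_n|\leq\alpha+5/K\leq1$, and \eqref{output} lies in $\{-1,0,1\}$.

\paragraph{The scheme is quiet.} Suppose $|f_j|\leq1/(4p)$ for $j\geq n_0$. For blocks $n\geq n_0/K+N$, \eqref{small} gives $|\sigma_n|<1/(2p)$, so $[\sigma_n]_p=0$. By Lemma \ref{register}, the register is zero after at most $4N^2p\log_2p+1$ further blocks. From then on $s_n=0$, and the register and output remain zero. Since $p\leq2K/\eps$ and $m\leq2\log(1/\eps)$, the number of samples elapsed is $O(\eps^{-1}\log^5(1/\eps))$. This proves (b).

\paragraph{The scheme is accurate.} Let $\tau_n=0$ for $n<0$. Equation \eqref{output} can be rewritten as ${\bf q}_n=s_n\one-\psi(\tau_n)+\psi(\tau_{n-N})$, with $\one\in\R^K$. Therefore
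\[
{\bf f}_n-{\bf q}_n={\bf f}_n+\psi(\tau_n)-\psi(\tau_{n-N})-(\sigma_n+\phi_n+\eta_n)\one .
\]
Put $h^{(n)}=h^a({\bf f}_n+\psi(\tau_n))-h^b(\psi(\tau_n))$. Comparing the two sides on each block, we find
\begin{equation}\label{decomp}
f_j-q_j=\sum_{n\geq0}h^{(n)}_{j-nK}-\eta_{\lfloor j/K\rfloor},\qquad j\geq0 .
\end{equation}
By Proposition \ref{parts}, the last term contributes at most $2C_0/p\leq2C_0\eps$ to $E$.

Each $h^{(n)}$ has $m$ vanishing moments and is supported in $[0,W)$, where $W=(N+1)K\leq9K^2m^2$. By \eqref{small}, its $\ell^1$ norm is at most $6K+3K=9K$. Fix $t$ and let $G(s)=g(t-s/\lambda)$. Subtracting from $G$ its Taylor polynomial of degree $m-1$ at $nK$ gives
\[
\Big|\sum_jh^{(n)}_{j-nK}G(j)\Big|\leq9K\,\frac{W^{m-1}}{(m-1)!}\int_{nK}^{nK+W}|G^{(m)}(s)|\,ds .
\]
These intervals cover the line at most $N+1$ times, and $\|G^{(m)}\|_1=\lambda^{1-m}\|g^{(m)}\|_1$. Bernstein's inequality gives $\|g^{(m)}\|_1\leq(\pi\lambda_0)^m\|g\|_1$, and $1/(m-1)!\leq(2e/m)^m$. So the sum in \eqref{decomp} contributes to $|E(t)|$ at most
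\[
\frac{9W^m}{(m-1)!}\,\lambda^{-m}\|g^{(m)}\|_1\leq9\|g\|_1\Big(\frac{\Lambda m}{\lambda}\Big)^m,\qquad \Lambda=18e\pi\lambda_0K^2 .
\]
Take $r=1/(2e\Lambda)$. If $e^{-r\lambda}\leq\eps$, then $m\leq2r\lambda$, so $\Lambda m/\lambda\leq1/e$. The bound is then at most $9\|g\|_1e^{-m}\leq9\|g\|_1\eps$. This proves (a), and with it Theorem \ref{expo}.

\section{Proof of Theorem \ref{lower}}

The obstruction is that $\sum q_n$ is an integer. The same observation gives a lower bound for one-bit quantization on the circle in \cite[Lemma 3]{GKK}.

Let $n_0=\lceil1/(2\alpha)\rceil$. Feed the scheme $f_n=1/(2n_0)$ for $0\leq n<n_0$, followed by zeros. Then $f-q$ is supported in $[0,T']$, where $T'=T+\alpha^{-1}$. Since $\int g=1$,
\[
\Big|\int E(t)\,dt\Big|=\frac1\lambda\Big|\frac12-\sum_nq_n\Big|\geq\frac1{2\lambda}.
\]
Let $J=[-\sqrt\lambda,\,T'/\lambda+\sqrt\lambda\,]$. As $g$ is a Schwartz function, $\int_{|s|>y}|g|\leq Cy^{-4}$ for $y\geq1$. Treating the two tails separately and using $|f_n-q_n|\leq2$, we get
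\[
\int_{\R\setminus J}|E(t)|\,dt\leq\frac{4C}\lambda\sum_{n\geq0}\Big(\sqrt\lambda+\frac n\lambda\Big)^{-4}\leq C'\lambda^{-3/2}.
\]
Thus $1/(2\lambda)\leq\eps|J|+C'\lambda^{-3/2}$. Multiplying by $\lambda$ proves the theorem.

\section{Conclusions and open problems}

Quietness is compatible with every order of accuracy, and even with exponential accuracy. Its price is a settling time roughly equal to the reciprocal of the error. Several questions remain.

Both constructions use a finite table of shortest paths. The table can be computed by breadth-first search, but may be very large. In Theorem \ref{main} it depends only on $m$ and $\alpha$; in Theorem \ref{expo} it also depends on $\eps$. Closed-form rules with the same guarantees would be of practical interest.

Our exponent $r$ is much smaller than the one obtained without quietness in \cite{DGK}. We do not know whether some loss is necessary, or whether the factor $\log^5(1/\eps)$ can be removed.

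Finally, our maps differ from Ward's even when $m=2$. We have not settled the conjectures in \cite[Section 4]{W} about particular planar maps with three or four regions.

\section{Proof of Proposition \ref{trap}}\label{deferred}

With $\sign(0)=1$, define $F_1(x^{(1)})=\sign(x^{(1)})$ and
\[
F_{k+1}(x^{(1)},\dots,x^{(k+1)})=F_k\big(x^{(1)},\dots,x^{(k-1)},\,x^{(k)}+H_k\sign(x^{(k+1)})\big).
\]
The constants $H_k$ are chosen below. Each $F_k$ is constant on the cells of a finite polyhedral partition. We prove the following statement by induction on $k$. The proposition is the case $k=m$, $a_n\equiv0$, with $F=F_m$.

\medskip
\noindent\textbf{Claim.} \emph{There exist a constant $B_k$ and functions $U_k$ and $T_k$, the latter with positive integer values, with the following property. Let the first $k$ coordinates start in $[-R,R]$ and obey \eqref{perturbed}, with $F(\x_n)$ replaced by $F_k(x_n^{(1)},\dots,x_n^{(k-1)},x_n^{(k)}+a_n)$, where the offsets satisfy $a_n\in[a_-,a_+]\subset[-R,R]$. Then these coordinates are always bounded by $U_k(R)$, and for $n\geq T_k(R)$,}
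\[
|x_n^{(i)}|\leq B_k\quad(i<k),\qquad -a_+-B_k\leq x_n^{(k)}\leq-a_-+B_k .
\]

\begin{proof}
Let $k=1$. Each step changes $x^{(1)}$ by at most $2$. Above $-a_-$ it decreases by at least $1-\beta$, and below $-a_+$ it increases by at least $1-\beta$. The claim follows with $B_1=2$.

Assume the claim for $k$, and set
\[
H_k=B_k+2,\qquad V=H_k+B_k,\qquad t=T_k(V).
\]
Consider the system with $k+1$ coordinates, and write $y_n=x_n^{(k+1)}$. Its first $k$ coordinates form a system of the previous kind, with offsets $H_k\sign(y_n+a_n)\in[-H_k,H_k]$. Put $R'=\max(R,H_k)$ and $n_0=T_k(R')$. These $k$ coordinates are always bounded by $U_k(R')$, and are bounded by $V$ from time $n_0$ on. Consequently $|y_n|\leq R+n_0(U_k(R')+1)$ for $n\leq n_0$, and $|y_{n+1}-y_n|\leq V+1$ for $n\geq n_0$.

Suppose that $y_n>-a_-$ for all $n_1\leq n\leq n_2$, where $n_1\geq n_0$. During this run the inner offset is constantly $H_k$. Apply the claim for $k$ starting at time $n_1$, with $V$ in place of $R$ and with both endpoints of the offset interval equal to $H_k$. It gives
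\[
x_n^{(k)}\leq-H_k+B_k=-2,\quad\text{and hence}\quad y_n\leq y_{n-1}-1,\qquad\text{for } n_1+t\leq n\leq n_2+1 .
\]
So during such a run $y_n$ rises by at most $t(V+1)$, and after the first $t$ steps it falls by at least $1$ per step. If a run is in progress at time $n_0$, its remaining length and its height are therefore bounded in terms of $R$. Every later run begins at most $V+1$ above $-a_-$, and so never exceeds $-a_-+(t+1)(V+1)$.

Runs below $-a_+$ are treated in the same way. The claim for $k+1$ follows with $B_{k+1}=(t+1)(V+1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} R.~T. Baird and T.~S. Fiez. Linearity enhancement of multibit $\Delta\Sigma$ A/D and D/A converters using data weighted averaging. \emph{IEEE Trans. Circuits Syst. II}, 42:753--762, 1995.

\bibitem{BW} L.~Bandklayder and R.~Ward. Stability for second-order chaotic sigma delta quantization. arXiv:1111.0607, 2011.

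\bibitem{BMP} A.~Bicchi, A.~Marigo, and B.~Piccoli. On the reachability of quantized control systems. \emph{IEEE Trans. Automat. Control}, 47:546--563, 2002.

\bibitem{DD} I.~Daubechies and R.~DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.}, 158:679--710, 2003.

\bibitem{DGK} P.~Deift, C.~S. G\"unt\"urk, and F.~Krahmer. An optimal family of exponentially accurate one-bit sigma-delta quantization schemes. \emph{Comm. Pure Appl. Math.}, 64:883--919, 2011.

\bibitem{F} H.~Fredricksen. A survey of full length nonlinear shift register cycle algorithms. \emph{SIAM Rev.}, 24:195--221, 1982.

\bibitem{GKK} O.~Graf, F.~Krahmer, and S.~Krause-Solberg. One-bit sigma-delta modulation on the circle. arXiv:1911.07647, 2019.

\bibitem{G} C.~S. G\"unt\"urk. One-bit sigma-delta quantization with exponential accuracy. \emph{Comm. Pure Appl. Math.}, 56:1608--1630, 2003.

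\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.}, 18:1149--1178, 1989.

\bibitem{KW} F.~Krahmer and R.~Ward. Lower bounds for the error decay incurred by coarse quantization schemes. \emph{Appl. Comput. Harmon. Anal.}, 32:131--138, 2012.

\bibitem{T} A.~R. Teel. Global stabilization and restricted tracking for multiple integrators with bounded controls. \emph{Systems Control Lett.}, 18:165--171, 1992.

\bibitem{Wang} S.~Wang. Research report on noise-shaped one-bit coefficients in discrete polynomial Fourier extension. arXiv:2607.24868, 2026.

\bibitem{W} R.~Ward. Quiet sigma delta quantization, and global convergence for a class of asymmetric piecewise affine maps. arXiv:1001.2955, 2010.

\bibitem{Y} \"O.~Y{\i}lmaz. Ph.D. thesis, Princeton University; as cited in \cite[Section 1.2]{W}.

\end{thebibliography}

\end{document}
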